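\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\def\F{\mathcal F}
\def\I{\mathcal I}
\def\J{\mathcal J}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\zk{\mathcal Z_{\mathcal K}}
\def\ge{\geqslant}
\def\le{\leqslant}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\wt}{\widetilde}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{constr}[thm]{Construction}
\numberwithin{equation}{section}

\begin{document}
\title{K\"ahler models of Fujiki foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the classical descriptions of Fujiki's class $\mathcal C$, by holomorphic images, meromorphic images, bimeromorphic models and K\"ahler currents, remain equivalent for holomorphic foliations. This settles the questions of Krutowski and Panov on the Hodge decomposition of basic cohomology. The main step applies to any transversely holomorphic foliation on a compact manifold: it has a basic K\"ahler current if and only if it becomes transversely K\"ahler after blow-ups with smooth saturated centres. We also show that transversely holomorphic foliations with bounded linear holonomy are Riemannian, and that being Riemannian is a bimeromorphic invariant of nonsingular holomorphic foliations.
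\end{abstract}

\maketitle

\section{Introduction}
\emph{Fujiki foliations} were introduced by Krutowski and Panov~\cite{KP} in order to do Hodge theory on leaf spaces that have no K\"ahler metric. They are the homologically orientable Hermitian foliations on compact complex manifolds which are holomorphic images of homologically orientable transversely K\"ahler foliations. The Hodge decomposition of El Kacimi-Alaoui~\cite{EK} passes to their basic cohomology. The main example is the canonical foliation of a complex moment-angle manifold~$\zk$. It is transversely K\"ahler only when the underlying fan is polytopal~\cite{Is}, but it is always Fujiki. This was shown in~\cite{KP} by subdividing the fan, and it answered a question of Battaglia and Zaffran~\cite{BZ} on basic Hodge numbers.

For a compact complex manifold, it is the same to be a holomorphic image of a compact K\"ahler manifold, to be a meromorphic image of one, or to be bimeromorphic to one (Fujiki~\cite{Fu}, Varouchas~\cite{Va}). Demailly and P\u aun~\cite[Theorem~3.4]{DP} added an intrinsic condition, the existence of a K\"ahler current. Krutowski and Panov observed that the classical proofs fail for foliations. They conjectured the Hodge decomposition for meromorphic images, and asked for a bimeromorphic version of their definition and for a Hodge decomposition in that setting~\cite[Remark~3.4]{KP}.

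We answer both questions by showing that all the definitions agree. According to Theorem~\ref{main}, the following are equivalent for a nonsingular holomorphic foliation $\F$ on a compact complex manifold:
\begin{itemize}
\item[(a)] $\F$ is a Fujiki foliation;
\item[(b)] $\F$ is Hermitian and is a meromorphic image of a homologically orientable transversely K\"ahler foliation;
\item[(c)] $\F$ is bimeromorphic to a homologically orientable transversely K\"ahler foliation;
\item[(d)] $\F$ becomes homologically orientable and transversely K\"ahler after finitely many blow-ups along submanifolds which are unions of leaves;
\item[(e)] $\F$ is homologically orientable and has a basic K\"ahler current.
\end{itemize}
Condition (d) plays for a general Fujiki foliation the role that subdividing the fan plays for~$\zk$. No transverse metric on $\F$ is assumed in (c), (d) or~(e). Its existence is part of the conclusion.

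There are two obstacles. Local constructions on a transversal have to be glued invariantly under a holonomy pseudogroup which is usually not discrete. Furthermore, the indeterminacy locus of a foliated meromorphic map need not be a union of leaves, so resolving the map may make the foliation singular.

We deal with the first obstacle in Section~\ref{secbounded}, replacing sums over a finite covering by integrals over an invariant family of balls. This shows that a transversely holomorphic foliation with bounded linear holonomy has a smooth invariant Hermitian metric (Theorem~\ref{bounded}). The comparison of equicontinuous and Riemannian foliations was proposed by Ghys~\cite[Appendix~E]{Mo}. See Kellum~\cite{Ke} and \'Alvarez L\'opez and Candel~\cite{AC} for results on this problem, and Tarquini~\cite{Ta} for conformal foliations. In codimension one on a K\"ahler manifold, Touzet~\cite{To} obtains an invariant metric from a diffuse invariant measure.

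In Section~\ref{seccurrents} the same balls are used to make Demailly's regularisation by Bergman kernels~\cite{De92} holonomy invariant. The scheme of~\cite{DP} then gives a K\"ahler model for any transversely holomorphic foliation with a basic K\"ahler current (Theorem~\ref{model}). Equivariant K\"ahler models of compact manifolds were constructed by Jia and Meng~\cite{JM}. Basic currents and transverse blow-ups of Sasakian manifolds, where one can average over a torus, are studied by Sivaram~\cite{Si}.

The second obstacle is treated in Section~\ref{secmero}. We remove only the leaves contained in the indeterminacy locus, and prove that this is enough to bound the transverse differential of the map (Theorem~\ref{elim}). It follows that being Hermitian is a bimeromorphic invariant (Theorem~\ref{birherm}).

The main theorem is proved in Section~\ref{secfujiki}, where we also show that a holomorphic foliation with bounded holonomy on a compact K\"ahler manifold is transversely K\"ahler. In Section~\ref{sectorus} we use K\"ahler models to prove a Carrell--Lieberman vanishing theorem for Fujiki foliations with torus action. The concentration of the basic Hodge numbers of $\zk$ on the diagonal is a special case.

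\section{Preliminaries: holonomy, blow-ups and integration}

Throughout, $\F$ is a nonsingular transversely holomorphic foliation of complex codimension $n\ge1$ on a closed connected manifold~$M$, and $Q=TM/T\F$. We call $\F$ \emph{holomorphic} if $M$ is complex and the foliated charts are holomorphic. The foliation is \emph{Hermitian} if it has a smooth basic $(1,1)$-form $\omega$ which is positive on~$Q$, and \emph{transversely K\"ahler} if $\omega$ can be chosen closed. Being Hermitian is the same as being Riemannian, since a basic metric can be symmetrised under the complex structure. The foliation is \emph{homologically orientable} if $H^{2n}_\F(M)\ne0$.

Fix a finite atlas of foliated charts $D_i\times V_i$ with coordinates $(t,z)$. Here $D_i$ and $V_i\subset\C^n$ are balls, the plaques are $D_i\times\{z\}$, and each chart is relatively compact in a larger chart of the same kind. Put $V=\bigsqcup V_i$. Let $W\Subset V$ be a union of smaller concentric balls whose charts still cover~$M$. We write $\beta=\ddb|z|^2$, and $B(x,r)$ for a Euclidean ball.

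A \emph{holonomy map} is a holomorphic map from an open subset of $V$ to $V$ each of whose germs is the holonomy along a path in a leaf. Basic forms, currents and coherent ideals are the same as objects on~$V$, or on~$W$, which are invariant under holonomy maps. Cutting a path into pieces lying in slightly shrunken charts gives the following standard fact.
\begin{itemize}
\item[$(*)$] For each compact $K\subset V$ there is $\delta>0$ such that any holonomy germ from $x_0\in K$ to a point of $K$ has the form $\gamma_k\circ\dots\circ\gamma_1$, where $\gamma_j$ is a holonomy map defined on $B(x_{j-1},\delta)\subset V$ and $x_j=\gamma_j(x_{j-1})$.
\end{itemize}

Let $Y\subset V$ be a closed holonomy invariant complex submanifold of positive codimension. The coordinate changes lift to the products $D_i\times\mathrm{Bl}_YV_i$. These glue to a closed foliated manifold with a map $\sigma\colon(\wt M,\wt\F)\to(M,\F)$ which is a local diffeomorphism on each leaf. The holonomy of $\wt\F$ is the lift of that of~$\F$. We call $\sigma$ a \emph{saturated blow-up}, and a finite composite of such maps a \emph{saturated modification}. For holomorphic~$\F$, a saturated blow-up is the ordinary blow-up of a complex submanifold which is a union of leaves.

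We use Hironaka's principalisation in its canonical form, see~\cite[Theorem~1.10 and \S13]{BM} and~\cite{Wl}. It says that a coherent ideal with nonzero stalks on a complex manifold becomes locally generated by a monomial, over a relatively compact open set, after finitely many blow-ups with smooth centres. Moreover, every local isomorphism preserving the ideal lifts to each stage and preserves the centres. Applied on~$V$, this gives

\begin{lemma}\label{princ}
Every basic coherent ideal with nonzero stalks becomes locally generated by a monomial in transverse coordinates after a saturated modification.\qed
\end{lemma}

Now let $\F$ be holomorphic and Hermitian. Then $\dim H^{2n}_\F(M)\le1$ by~\cite{ESH}. A \emph{characteristic form} is a form $\chi$ on $M$ which restricts to a positive volume form on each leaf and satisfies
\begin{equation}\label{rummler}
 \alpha\wedge d\chi=0\quad\text{for all }x\in M\text{ and }\alpha\in\Lambda^{2n-1}Q_x^*.
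\end{equation}
If $\chi$ exists, then $\alpha\mapsto\int_M\alpha\wedge\chi$ vanishes on exact basic forms and is positive on~$\omega^n$, so $\F$ is homologically orientable. Conversely, $\chi$ exists whenever $\F$ is homologically orientable, by the theorems of Masa~\cite{Ma} and Rummler~\cite{Ru}. The pull-back of a characteristic form under a saturated modification is again characteristic.

The operator $P$ below is the basic projection of~\cite{AL,PR}. We recall its construction because we need its positivity.

\begin{lemma}\label{average}
Let $\F$ be holomorphic and Hermitian, with a characteristic form~$\chi$.
\begin{itemize}
\item[(a)] For each smooth section $\eta$ of $\Lambda^*Q^*\otimes\C$ there is a unique basic form $P\eta$ such that $\int_MP\eta\wedge\alpha\wedge\chi=\int_M\eta\wedge\alpha\wedge\chi$ for all basic~$\alpha$. The operator $P$ preserves bidegree, semipositivity and positivity.
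\item[(b)] There is a linear map $A$ from compactly supported smooth forms on $V$ to basic forms such that
\begin{equation}\label{adjoint}
 \int_MA\xi\wedge\alpha\wedge\chi=\int_V\xi\wedge\alpha\quad\text{for all basic }\alpha.
\end{equation}
It is bounded in the uniform norm, preserves bidegree and semipositivity, and commutes with~$d$. If $\xi$ is supported in the image of an injective holonomy map~$g$, then $A(g^*\xi)=A\xi$.
\end{itemize}
\end{lemma}
\begin{proof}
The pairing $\int_M\alpha\wedge\alpha'\wedge\chi$ on basic forms is nondegenerate, as one sees using the transverse Hodge star. This gives uniqueness.

Let $E\to M$ be the bundle of oriented orthonormal frames of~$Q$. By~\cite[Theorem~4.2]{Mo}, the leaf closures of the lifted foliation are the fibres of a smooth fibre bundle $E\to E_0$. A section $\eta$ is an $SO(2n)$-equivariant function on $E$ with values in a fixed vector space, and $\eta$ is basic exactly when this function is constant on those fibres. The form $\omega^n\wedge\chi$ and the Haar measure define a smooth positive $SO(2n)$-invariant density on~$E$, and hence a smooth family of probability measures on the fibres. Let $P\eta$ be the mean of $\eta$ over the fibres. It is equivariant and satisfies the required identity. The complex structure of $Q$ is basic, so its matrix is constant on each fibre. Therefore taking means preserves bidegree and positivity.

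For (b), choose $\psi_i\ge0$ on $D_i\times V_i$, vanishing for $t$ near $\partial D_i$, such that $\psi_i\chi$ has integral $1$ over each plaque. Set $A\xi=\sum_iP(\psi_i\,\xi|_{V_i})$. Then~\eqref{adjoint} is Fubini's theorem. The identities $Ad=dA$ and $A(g^*\xi)=A\xi$ follow from~\eqref{adjoint}, Stokes' formula and nondegeneracy.
\end{proof}

\section{Foliations with bounded holonomy}\label{secbounded}

\begin{defn}
The foliation $\F$ has \emph{bounded holonomy} if there is $L\ge1$ such that $\|dg\|\le L$ for all holonomy maps~$g$.
\end{defn}

Equivalently, the linear holonomy along all paths in leaves is uniformly bounded in some, not necessarily basic, metric on~$Q$. In particular, it is enough to check the bound for germs between points of~$\overline W$.

\begin{constr}[invariant balls]\label{balls}
Suppose that $\F$ has bounded holonomy. Put
\[
 \|v\|_x=\sup_g|dg_x(v)|,\qquad d\mu(x)=\sup_g|\det dg_x|^2\,d\lambda(x),
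\]
where $g$ runs over the holonomy germs at $x\in V$ and $\lambda$ is the Lebesgue measure. Both suprema are lower semicontinuous, and the norm and the measure are holonomy invariant. We have $\lambda\le\mu\le L^{2n}\lambda$. The length distance $\mathrm{d}$ defined by the norm on each $V_i$ satisfies $|x-y|\le\mathrm d(x,y)\le L|x-y|$.

Let $K\subset V$ be a compact neighbourhood of~$\overline W$, and take $\delta$ from~$(*)$. A holonomy germ from $x_0\in K$ to a point of $K$ extends to a holonomy map on $B(x_0,\delta/L)$. Indeed, if $\gamma_j\circ\dots\circ\gamma_1$ is defined on this ball, then it is $L$-Lipschitz there, so its image lies in the domain of~$\gamma_{j+1}$.

Fix $r>0$ such that $3r\le\delta/L$ and $B(x,r)\subset K$ for $x\in W$, and set $r_1=r/(4L)$. For $y\in K$ define
\[
 B_y=\{x\colon\mathrm d(x,y)<r\},\quad\text{so that}\quad B(y,4r_1)\subset B_y\subset B(y,r).
\]
A holonomy germ $g$ from $y$ to $g(y)\in K$ extends to $B_y$ and preserves lengths of paths. The same holds for its inverse. Since the sets $B_y$ are connected, $g$ maps $B_y$ biholomorphically onto~$B_{g(y)}$.

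If $g$ is a holonomy germ from $x\in W$ to $g(x)\in W$, it extends to $B(x,3r)$. This single extension therefore gives $\mu$-preserving biholomorphisms
\begin{equation}\label{transport}
 B_x\to B_{g(x)}\quad\text{and}\quad B_y\to B_{g(y)}\quad\text{for all }y\in B_x.
\end{equation}
Note that $B_x$ is precisely the set of those $y$ for which $x\in B_y$.
\end{constr}

The distance $\mathrm d$ need not be smooth. As a substitute for its square we take
\[
 \rho_y(x)=\sup\Bigl\{|f(x)|^2\colon f\in\mathcal O(B_y),\ f(y)=0,\ \int_{B_y}|f|^2d\mu\le1\Bigr\},\quad x\in B_y.
\]
Clearly $\rho_{g(y)}\circ g=\rho_y$.

\begin{lemma}\label{cutoff}
The functions $\rho_y$ are smooth, their derivatives of each order are bounded on $B(y,2r_1)$ uniformly in~$y$, and $\ddb\rho_y>0$. There are $r_2>0$ and smooth functions $\theta_y\colon V\to[0,1]$, $y\in K$, with uniformly bounded derivatives of each order, such that
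\[
 \theta_y=1\text{ on }B(y,r_2),\quad \theta_y=0\text{ outside }B(y,r_1),\quad \theta_{g(y)}\circ g=\theta_y\text{ on }B_y.
\]
For fixed $x$, the values at $x$ of $\rho_y$, $\theta_y$ and their derivatives are Borel functions of~$y$.
\end{lemma}
\begin{proof}
We have $\rho_y=\sum|e_k|^2$, where $(e_k)$ is an orthonormal basis of the space of $L^2$ holomorphic functions on $B_y$ vanishing at~$y$. By the mean value inequality, the holomorphic map $(e_k)\colon B_y\to\ell^2$ is bounded on $B(y,3r_1)$ uniformly in~$y$. The Cauchy inequalities then bound its derivatives. Testing on linear functions gives $\rho_y(x)\ge c|x-y|^2$ and $\sum|de_k(v)|^2\ge c|v|^2$ on~$B_y$, with $c>0$ independent of~$y$.

Choose a smooth function $\theta\colon\R\to[0,1]$ equal to $1$ near $0$ and to $0$ on $[cr_1^2,\infty)$. Then $\theta_y=\theta\circ\rho_y$, extended by zero, has the stated properties.

If $y_j\to y$, then each compact subset of $B_y$ lies in $B_{y_j}$ for large~$j$. Montel's theorem and Fatou's lemma, applied to extremal functions, give $\limsup\rho_{y_j}(x)\le\rho_y(x)$. So $\rho_y(x)$ is Borel in~$y$, and its derivatives are Borel as limits of difference quotients.
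\end{proof}

\begin{thm}\label{bounded}
A transversely holomorphic foliation on a closed manifold is Hermitian if and only if it has bounded holonomy.
\end{thm}
\begin{proof}
An invariant metric bounds the holonomy. Conversely, define a form on $W$ by
\[
 \omega=\int_K\theta_y\,\ddb\rho_y\;d\mu(y).
\]
By Lemma~\ref{cutoff} we may differentiate under the integral sign, and $\omega$ is smooth and positive. It is holonomy invariant by~\eqref{transport} and the change of variables $y\mapsto g(y)$.
\end{proof}

We shall verify boundedness by the following criterion, in which the function $u$ may have poles.

\begin{lemma}\label{criterion}
Let $u$ be a plurisubharmonic function on $V$, not identically $-\infty$ on any~$V_i$. If $g^*\beta\le\ddb u$ for every holonomy map~$g$, then $\F$ has bounded holonomy.
\end{lemma}
\begin{proof}
Choose $R>0$ with $B(x,3R)\subset V$ for $x\in\overline W$. We may assume that $u<0$ on the $2R$-neighbourhood of~$\overline W$. Let $x\in\overline W$. All constants below are independent of~$x$.

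Since $u$ is locally integrable, each of the $n$ balls of radius $R/(4n)$ centred at $x+\frac R2\mathbf e_l$ contains a point where $u\ge-C$. Here $\mathbf e_1,\dots,\mathbf e_n$ is the standard basis. The unit vectors pointing from $x$ to these points form a matrix with uniformly bounded inverse. So it suffices to bound $dg_x(v)$ when $v$ is one of them and $g(x)\in\overline W$.

The function $w(\zeta)=u(x+\zeta v)$ is negative and subharmonic for $|\zeta|<2R$, and is at least $-C$ at some point with $|\zeta|<R$. By the Riesz representation, the measure $\partial^2w/\partial\zeta\partial\bar\zeta$ has mass at most $C'$ on $\{|\zeta|<R\}$. Let $a$ be the density of its absolutely continuous part, and put $l(\varrho)=\int_{|\zeta|=\varrho}\sqrt a\,|d\zeta|$. By the Cauchy--Schwarz inequality,
\[
 \int_0^R\frac{l(\varrho)^2}{2\pi\varrho}\,d\varrho\le C'.
\]
Take $\delta$ from $(*)$ for $\overline W$, and $R_0>0$ with $\log(R/R_0)>2\pi C'/\delta^2$. Then $l(\varrho)<\delta$ on a subset of $(R_0,R)$ of positive measure. Fix $\varrho$ in this subset such that almost every point of the circle $|\zeta|=\varrho$ is a Lebesgue point of~$a$. Let $\Delta=\{x+\zeta v\colon|\zeta|\le\varrho\}$.

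Write $g$ as in $(*)$ with $x_0=x$, and set $g_j=\gamma_j\circ\dots\circ\gamma_1$, $g_0=\mathrm{id}$. Suppose that $g_j$ is defined near~$\Delta$. Then $u-|g_j|^2$ is plurisubharmonic, so $|\partial g_j/\partial\zeta|^2\le a$ almost everywhere. By continuity of the left side, this holds at every Lebesgue point of $a$ in~$\Delta$. Hence the curve $g_j(\partial\Delta)$ has length less than~$\delta$. By the maximum principle, $g_j(\Delta)$ lies in its convex hull, and so in $B(x_j,\delta)$. Thus $g_{j+1}$ is defined near~$\Delta$.

By induction, $g$ maps $\Delta$ into $B(x_k,\delta)$. The Cauchy inequality gives $|dg_x(v)|\le\delta/R_0$.
\end{proof}

\section{Basic K\"ahler currents and K\"ahler models}\label{seccurrents}

A \emph{basic K\"ahler current} is a closed holonomy invariant $(1,1)$-current $T$ on $V$ which locally dominates a positive multiple of~$\beta$. It extends by invariance to the larger charts. After scaling we may therefore write
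\begin{equation}\label{potential}
 T=\ddb u\ge\beta,
\end{equation}
where $u\le0$ is plurisubharmonic near~$\overline V$. For any holonomy map we have $g^*\beta\le g^*T=T$. So Lemma~\ref{criterion} and Theorem~\ref{bounded} show that \emph{a foliation with a basic K\"ahler current is Hermitian}.

\subsection{Invariant Bergman functions.}
Let $\F$ be Hermitian, and keep the notation of Section~\ref{secbounded}.

\begin{constr}\label{bergman}
Consider a weight $\varphi$ and a basic coherent ideal $\J$ of one of two kinds:
\begin{itemize}
\item[(I)] $\varphi=0$, and $\J$ is the ideal of the centre of a saturated blow-up;
\item[(II)] $\varphi=mu$ with $m>0$ and $u$ as in~\eqref{potential}, and $\J$ consists of the germs $f$ for which $|f|^2e^{-\varphi}$ is locally integrable.
\end{itemize}
In case (II) the ideal is coherent by Nadel's theorem~\cite{Na} and has nonzero stalks. It is invariant because $u\circ g$ and $u$ differ by a pluriharmonic function.

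Let $H_y$ be the Hilbert space of sections of $\J$ over $B_y$ with finite norm $\|f\|^2=\int_{B_y}|f|^2e^{-\varphi}d\mu$. Define
\[
 \kappa_y(x)=\sup_{f\in H_y,\ \|f\|\le1}|f(x)|^2,\qquad
 S=\int_K\theta_y^2\,\kappa_y\;d\mu(y)\quad\text{on }W.
\]
As in Lemma~\ref{cutoff}, $\kappa_y(x)$ is Borel in~$y$, and $\kappa_y=\sum|e_k|^2$ for an orthonormal basis of~$H_y$. Since $\varphi\le0$, the function $\kappa_y$ and its derivatives are bounded on $B(y,2r_1)$ uniformly in~$y$. So $S$ is smooth.
\end{constr}

\begin{lemma}\label{smooth}
Let $\sigma$ be a saturated modification on which $\J$ is locally generated by a monomial~$s$. Then $(S\circ\sigma)/|s|^2$ extends to a smooth positive function, and
\[
 \gamma=\ddb\log\bigl((S\circ\sigma)/|s|^2\bigr)
\]
is a globally defined smooth closed basic form on~$\wt M$.
\end{lemma}
\begin{proof}
Take a point $\tilde x$ over $x\in W$, and a closed coordinate polydisc around it on which $s$ is a monomial and which maps into $W\cap B(x,r_1/2)$. Only the points $y$ with $|y-x|<3r_1/2$ contribute to $S\circ\sigma$ there.

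For such $y$, the functions $(e_k\circ\sigma)/s$ are holomorphic. On the distinguished boundary of the polydisc $|s|$ is a positive constant. By the maximum principle, $\sum|(e_k\circ\sigma)/s|^2$ is bounded on the polydisc uniformly in~$y$, and so are its derivatives on a smaller polydisc. This proves smoothness. By Cartan's Theorem~A, the ideal $\J$ is generated by its sections over a neighbourhood of~$\overline{B(y,r)}$, and these belong to~$H_y$. So the sum is positive at~$\tilde x$, which proves positivity.

The form $\gamma$ does not depend on the choice of~$s$. Let $g$ be as in~\eqref{transport}. On $B(x,3r)$ we have $\varphi\circ g=\varphi+2\mathop{\mathrm{Re}}b$ with $b$ holomorphic. Then $f\mapsto e^{-b}f\circ g$ is an isometry of $H_{g(y)}$ onto $H_y$ for every $y\in B_x$. Hence $\kappa_{g(y)}\circ g=|e^b|^2\kappa_y$, and $S\circ g=|e^b|^2S$ near~$x$. So $\gamma$ is holonomy invariant on a dense open set, and therefore everywhere.
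\end{proof}

\begin{lemma}\label{blowup}
Let $\omega$ be a basic Hermitian form and $\sigma$ a saturated modification. There is a closed real basic $(1,1)$-form $\eta$ with $\sigma^*\omega+\eta>0$. In particular, $\wt\F$ is Hermitian, and it is transversely K\"ahler if $\F$ is.
\end{lemma}
\begin{proof}
By induction it is enough to treat one blow-up. Take $\gamma$ from Lemma~\ref{smooth} in case~(I). The kernel of $d\sigma$ on the transversal consists of the vectors tangent to the fibres of~$\sigma$. The fibre over a point $x$ of the centre is the projectivised normal space. In a standard chart of the blow-up, the restriction of $(f\circ\sigma)/s$ to this fibre is $df_x(\nu)$, where $\nu=(1,\nu_2,\nu_3,\dots)$ is a normal vector. Thus $(S\circ\sigma)/|s|^2$ restricts to a positive definite Hermitian form in~$\nu$, and $\gamma$ restricts to a Fubini--Study form. So $\gamma$ is positive on the kernel of the semipositive form~$\sigma^*\omega$. By compactness, $\sigma^*\omega+\varepsilon\gamma>0$ for small $\varepsilon>0$.
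\end{proof}

\subsection{Constructing the K\"ahler model.}
We use H\"ormander's estimate in the following form, see~\cite[VIII.6]{De}. If $\ddb\psi\ge c\beta$ on a ball, with $c>0$, then each $\bar\partial$-closed $(0,1)$-form $\xi$ in $L^2(e^{-\psi})$ equals $\bar\partial w$ for some $w$ with $\int|w|^2e^{-\psi}d\lambda\le c^{-1}\int|\xi|^2e^{-\psi}d\lambda$.

\begin{lemma}\label{jet}
Suppose that $\varphi$ is plurisubharmonic with $\ddb\varphi\ge m\beta$ on~$V_i$, and that $B=B(x,m^{-1/2})\subset V_i$. For each $f\in\mathcal O(B)$ there is $F\in\mathcal O(V_i)$ with the same $1$-jet at $x$ and
\[
 \int_{V_i}|F|^2e^{-\varphi}d\lambda\le C_n\int_B|f|^2e^{-\varphi}d\lambda,
\]
where $C_n$ depends only on~$n$.
\end{lemma}
\begin{proof}
By rescaling, assume that $x=0$ and $m=1$. We may also assume that the right side is finite. Let $\tau$ be a cut-off function supported in $B$ and equal to $1$ for $|z|\le1/2$. The function
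\[
 \psi=(n+1)\log\frac{|z|^2}{|z|^2+2n+2}
\]
is negative, is bounded on the support of~$\bar\partial\tau$, and satisfies $\ddb\psi\ge-\beta/2$. Solve $\bar\partial w=f\bar\partial\tau$ with the weight $\varphi+\psi$. Near $0$ the function $w$ is holomorphic and $|w|^2|z|^{-2n-2}$ is integrable, so the $1$-jet of $w$ vanishes. Take $F=\tau f-w$.
\end{proof}

\begin{proposition}\label{positive}
In case \textup{(II)} with $m$ sufficiently large, $\ddb\log S\ge\beta$ on $W$ outside the zero set of~$\J$.
\end{proposition}
\begin{proof}
Let $x\in W\cap V_i$ be outside this zero set, let $|y-x|\le r_1$, and assume that $m^{-1/2}\le r_1$. The positive constants below do not depend on $m$, $x$ or~$y$.

Define $\kappa$ in the same way as $\kappa_y$, with $V_i$ in place of~$B_y$. Let $f\in H_y$ have norm $1$ and $|f(x)|^2=\kappa_y(x)$. Applying Lemma~\ref{jet} to~$f$, we get
\begin{equation}\label{compare}
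 \kappa(x)\le\kappa_y(x)\le C_1\kappa(x).
\end{equation}
Next apply the lemma to $\langle z-x,v\rangle f$ for a unit vector~$v$. This gives $F\in H_y$ with $F(x)=0$, $|dF_x(v)|^2=\kappa_y(x)$ and $\|F\|^2\le C_1/m$. Computing in an orthonormal basis all but one of whose elements vanish at~$x$, we see that the Levi form of $\log\kappa_y$ at $(x,v)$ equals
\[
 \kappa_y(x)^{-1}\sup\{|dF_x(v)|^2\colon F\in H_y,\ F(x)=0,\ \|F\|\le1\}.
\]
Therefore $\ddb\log\kappa_y\ge(m/C_1)\beta$ at~$x$.

Put $a_y=\theta_y^2\kappa_y\ge0$. If $a_y(x)=0$, then $da_y=0$ and $\ddb a_y\ge0$ at~$x$. Applying the Cauchy--Schwarz inequality to $\partial S=\int\partial a_y\,d\mu$, we obtain at~$x$
\begin{align*}
 S\,\ddb\log S&\ge\int_{\{a_y(x)>0\}}a_y\,\ddb\log a_y\;d\mu(y)\\
 &=\int\kappa_y\bigl(\theta_y^2\,\ddb\log\kappa_y+2\theta_y\,\ddb\theta_y-2i\,\partial\theta_y\wedge\bar\partial\theta_y\bigr)\,d\mu(y)\\
 &\ge\bigl(mS/C_1-C_2\kappa\bigr)\beta.
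\end{align*}
The last line uses~\eqref{compare} and the bounds on~$\theta_y$. Since $\theta_y(x)=1$ for $|y-x|<r_2$, inequality~\eqref{compare} also gives $\kappa(x)\le C_3S(x)$. Hence $\ddb\log S\ge(m/C_1-C_2C_3)\beta$.
\end{proof}

\begin{thm}\label{model}
A transversely holomorphic foliation on a closed manifold has a basic K\"ahler current if and only if it has a transversely K\"ahler saturated modification. Such a foliation is Hermitian.
\end{thm}
\begin{proof}
If $\wt\omega$ is a transverse K\"ahler form on a saturated modification, then $\wt\omega\ge c\,\sigma^*\beta$ over $V$ for some $c>0$. So $\sigma_*\wt\omega$ is a basic K\"ahler current.

Conversely, let $T$ be given. We have seen that there is a basic Hermitian form~$\omega$. Fix $m$ as in Proposition~\ref{positive}, and let $\sigma$ principalise~$\J$ (Lemma~\ref{princ}). The closed basic form $\gamma$ of Lemma~\ref{smooth} satisfies $\gamma\ge c\,\sigma^*\omega$ for some $c>0$ on a dense set, and hence everywhere. With $\eta$ from Lemma~\ref{blowup}, the form $\gamma+c\eta\ge c(\sigma^*\omega+\eta)$ is transversely K\"ahler.
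\end{proof}

\section{Meromorphic maps of foliations}\label{secmero}

From now on all foliations are holomorphic. A meromorphic map $f\colon(M',\F')\dashrightarrow(M,\F)$ is \emph{foliated} if $df(T\F')\subset T\F$ wherever $f$ is holomorphic. No condition is imposed on its indeterminacy locus. We call $\F$ a \emph{meromorphic image} of $\F'$ if there is such a map which is dominant, that is, generically a submersion. The foliations are \emph{bimeromorphic} if there is a bimeromorphic $f$ such that $f$ and $f^{-1}$ are foliated.

A nonzero coherent ideal $\I$ on $M'$ \emph{resolves} $f$ if $f$ lifts to a holomorphic map on the blow-up of~$\I$. Such an ideal exists by Hironaka's Chow lemma~\cite{Hi}. Suppose that $a=(a_0,\dots,a_N)$ generates $\I$ on a foliated chart~$U$. Over $U$ the blow-up is a closed subspace of $U\times\mathbb P^N$. So for any Hermitian form $\Omega$ on~$M$,
\begin{equation}\label{graph}
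 f^*\Omega\le C\,\ddb\bigl(|t|^2+|z|^2+\log|a|^2\bigr)
\end{equation}
on a given compact subset of~$U$, outside the zeros of~$a$.

The next lemma uses the saturation of an ideal under leafwise derivatives, a device familiar from resolution of singularities on foliated manifolds~\cite{Be}.

\begin{lemma}\label{noleaf}
After a saturated modification of~$M'$, the map $f$ is resolved by an ideal whose zero set contains no plaque.
\end{lemma}
\begin{proof}
Let $\I$ resolve~$f$. Let $\J$ be generated by the sections of $\I$ and all their iterated derivatives along holomorphic vector fields tangent to~$\F'$. It is an increasing union of coherent ideals, so it is coherent.

Near any point, with the coordinate $t$ centred there, expand the generators as $a_j=\sum_\nu a_{j\nu}(z)t^\nu$. For small $t$ we also have
\[
 \nu!\,a_{j\nu}(z)=\sum_{\nu'}\frac{(-t)^{\nu'}}{\nu'!}\,\partial_t^{\nu+\nu'}a_j(t,z).
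\]
Sections of a coherent ideal are closed under locally uniform limits. The two expansions therefore show that $\J$ is generated near the point by the functions~$a_{j\nu}(z)$. So $\J$ is basic.

By Lemma~\ref{princ}, after a saturated modification $\J$ is locally generated by one function $s$ of the transverse coordinates. The pull-back of $\I$ is then $s\,\I_1$, and $\I_1$ resolves the pulled back map. The Taylor coefficients in $t$ of the generators $a_j/s$ of $\I_1$ are the functions $a_{j\nu}/s$, which have no common zero. Hence $\I_1$ does not vanish identically on any plaque.
\end{proof}

A section of $Q$ along a map into a leaf is \emph{parallel} if its components in foliated charts are locally constant. Fix a Hermitian form $\Omega$ on $M$ and a Hermitian metric $h$ on~$Q$, which need not be basic. We regard $h$ as a semipositive $(1,1)$-form on~$M$.

\begin{lemma}\label{disc}
For each $A_0$ there is $C$ with the following property. If $b\colon\overline{\mathbb D}\to M$ is a holomorphic disc tangent to~$\F$ of area at most~$A_0$, and $v$ is a parallel section of~$b^*Q$, then $|v(0)|_h\le C\max_{\partial\mathbb D}|v|_h$.
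\end{lemma}
\begin{proof}
Choose $\varepsilon>0$ so that each $2\varepsilon$-ball of $M$ lies in a chart of the atlas. For $\zeta\in\overline{\mathbb D}$, consider the preimage of the open $\varepsilon$-ball around~$b(\zeta)$, and let $N(\zeta)$ be its component containing~$\zeta$. On $N(\zeta)$ the norm $|v|_h$ varies by at most a fixed factor $C_0\ge1$. If $N(\zeta)$ misses~$\partial\mathbb D$, it maps properly onto an analytic curve through the centre of that ball. By Lelong's inequality its area is then at least a fixed $c>0$.

Take a shortest chain $N_0,\dots,N_k$ of such sets in which $0\in N_0$, consecutive members meet, and $N_k$ meets~$\partial\mathbb D$. The members with even index less than $k$ are disjoint and miss~$\partial\mathbb D$. So $k\le2A_0/c$, and we can take $C=C_0^{1+2A_0/c}$.
\end{proof}

\begin{thm}\label{elim}
Let $f\colon(M',\F')\dashrightarrow(M,\F)$ be any foliated meromorphic map. After a saturated modification of~$M'$, its transverse differential is bounded. That is, $f^*h\le h'$ outside a proper analytic subset, for some Hermitian metric $h'$ on the normal bundle of~$\F'$.
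\end{thm}
\begin{proof}
Take the modification from Lemma~\ref{noleaf}, and let $a$ generate the resulting ideal near a point $(t_0,z_0)$. By compactness it is enough to bound the transverse differential near this point. We may assume that $a(t_0,z_0)=0$.

Since $a$ does not vanish identically on the plaque, there is a small vector $t_1$ with $a(t_0+\zeta t_1,z_0)\ne0$ for $|\zeta|=1$. For $(t,z)$ near $(t_0,z_0)$, the boundary of the disc $\zeta\mapsto(t+\zeta t_1,z)$ lies in a fixed compact set on which $a\ne0$. The restriction of $f$ to this disc extends over the finitely many zeros of $a$ to a holomorphic disc $b$ tangent to~$\F$. The mass of $\ddb\log|a|^2$ on the disc is a boundary integral, so it is bounded independently of~$(t,z)$. By~\eqref{graph}, so is the area of~$b$.

In foliated charts, the transverse component of $f$ depends only on~$z$. So $df(\partial/\partial z_l)$ defines a parallel section of $b^*Q$ outside the zeros of~$a$. It extends over these zeros, since its components are constant on a punctured disc around each of them. On the boundary it is uniformly bounded. Lemma~\ref{disc} now bounds it at the centre~$(t,z)$.
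\end{proof}

\begin{thm}\label{birherm}
A holomorphic foliation which is bimeromorphic to a Hermitian foliation is Hermitian.
\end{thm}
\begin{proof}
Let $f\colon(M',\F')\dashrightarrow(M,\F)$ be the bimeromorphic map, with $\F'$ Hermitian. By Theorem~\ref{elim} and Lemma~\ref{blowup}, we may assume that $f^*h\le\omega'$ for a basic Hermitian form~$\omega'$. Outside a proper analytic subset $Y\subset M$, the form $\gamma=(f^{-1})^*\omega'$ is smooth and basic, and $\gamma\ge h$.

The plaques contained in $Y$ form a nowhere dense analytic subset $Y_0\subset V$, which is holonomy invariant by the identity theorem. The complement of $Y$ in any other plaque is connected and dense. So $\gamma$ descends to a holonomy invariant form on $V\setminus Y_0$. After scaling, $\gamma\ge\beta$.

Apply~\eqref{graph} to $f^{-1}$, using generators defined near the closure of the chart $D_i\times V_i$, and restrict to a generic slice $\{t\}\times V_i$. We get $\gamma\le\ddb u$ outside a proper analytic subset of~$V_i$, where $u=C(|z|^2+\log|a(t,z)|^2)$. For any holonomy map~$g$ it follows that
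\[
 g^*\beta\le g^*\gamma=\gamma\le\ddb u
\]
outside such a subset. Since $g^*\beta$ is smooth and $u$ is plurisubharmonic, $g^*\beta\le\ddb u$ holds as an inequality of currents. Now apply Lemma~\ref{criterion} and Theorem~\ref{bounded}.
\end{proof}

\section{Characterisation of Fujiki foliations}\label{secfujiki}

For a surjection from a compact K\"ahler manifold, one obtains a K\"ahler current by integrating a power of the K\"ahler form along the fibres. A foliated map does not induce a proper map of transversals, so we define this integral by duality, using Lemma~\ref{average}.

\begin{proposition}\label{push}
Let a Hermitian foliation $\F$ be a meromorphic image of a homologically orientable transversely K\"ahler foliation~$\F'$. Then $\F$ is homologically orientable and has a basic K\"ahler current.
\end{proposition}
\begin{proof}
Let $f$ be the dominant map, $\omega$ a basic Hermitian form on~$M$, and $n+e$ the codimension of~$\F'$, so that $e\ge0$. A saturated modification of $M'$ still has a transverse K\"ahler form $\omega'$ (Lemma~\ref{blowup}) and a characteristic form~$\chi'$. By Theorem~\ref{elim}, we may thus assume that $f^*\omega\le\omega'$.

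For $k=0,1$ and a basic form $\alpha$ of degree $2n-2k$ on~$M$, set
\[
 \Lambda_k(\alpha)=\int_{M'}f^*\alpha\wedge\omega'^{\,e+k}\wedge\chi'.
\]
The integrand is a smooth form on a desingularisation of the graph of~$f$, and we compute the integral there. On a dense open set $f^*\alpha$ is basic for~$\F'$. So Stokes' formula and~\eqref{rummler} show that $\Lambda_k$ vanishes on exact basic forms.

Since $f$ is dominant, $\Lambda_0(\omega^n)>0$. Hence $H^{2n}_\F(M)$ is nonzero, and therefore one-dimensional. Choosing a characteristic form $\chi$ on~$M$, we get
\[
 \Lambda_0(\alpha)=c\int_M\alpha\wedge\chi\quad\text{with }c>0.
\]

Define $T(\xi)=\Lambda_1(A\xi)$ for test forms $\xi$ of degree $2n-2$ on~$V$. By Lemma~\ref{average}, $T$ is a closed holonomy invariant current. It has type $(1,1)$, since $\Lambda_1$ vanishes in bidegrees other than $(n-1,n-1)$. If $\xi$ is semipositive of bidegree $(n-1,n-1)$, then so is~$A\xi$. Using $\omega'\ge f^*\omega$ and~\eqref{adjoint}, we obtain
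\[
 T(\xi)\ge\Lambda_0(A\xi\wedge\omega)=c\int_MA\xi\wedge\omega\wedge\chi=c\int_V\xi\wedge\omega.
\]
Thus $T\ge c\,\omega$.
\end{proof}

\begin{thm}\label{main}
For a nonsingular holomorphic foliation $\F$ on a compact connected complex manifold~$M$, the following conditions are equivalent:
\begin{itemize}
\item[(a)] $\F$ is a Fujiki foliation;
\item[(b)] $\F$ is Hermitian and is a meromorphic image of a homologically orientable transversely K\"ahler foliation;
\item[(c)] $\F$ is bimeromorphic to a homologically orientable transversely K\"ahler foliation;
\item[(d)] some saturated modification of $\F$ is homologically orientable and transversely K\"ahler;
\item[(e)] $\F$ is homologically orientable and has a basic K\"ahler current.
\end{itemize}
Under any of these conditions there is a Hodge decomposition
\[
 H^k_\F(M;\C)=\bigoplus_{p+q=k}H^{p,q}_\F(M).
\]
\end{thm}
\begin{proof}
The implications (a)$\Rightarrow$(b) and (d)$\Rightarrow$(c) are clear. Proposition~\ref{push} gives (b)$\Rightarrow$(e), and Theorem~\ref{birherm} gives (c)$\Rightarrow$(b).

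Assume (e). By Theorem~\ref{model}, $\F$ is Hermitian and has a transversely K\"ahler saturated modification. A characteristic form of $\F$ pulls back to a characteristic form of this modification, so (d) holds.

Thus (b)--(e) are equivalent. They imply (a), because $\F$ is then Hermitian and homologically orientable, and the modification in (d) is a holomorphic foliated surjection. Under condition (a), the Hodge decomposition is~\cite[Theorem~3.3]{KP}.
\end{proof}

\begin{rmk}
The Hermitian hypothesis cannot be removed from~(b). The suspension of $z\mapsto2z$ on $\mathbb P^1$ over an elliptic curve is a foliation with unbounded holonomy on a projective surface. It is the image of the foliation by points under the identity map.
\end{rmk}

\begin{cor}
Let $\F$ be a holomorphic foliation with bounded holonomy on~$M$. If $M$ is in Fujiki's class~$\mathcal C$, then $\F$ is a Fujiki foliation. If $M$ is K\"ahler, then $\F$ is transversely K\"ahler.
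\end{cor}
\begin{proof}
By Theorem~\ref{bounded}, $\F$ is Hermitian. For the first claim, apply (b) to a K\"ahler manifold dominating~$M$, foliated by points.

Now let $\Omega$ be a K\"ahler form on $M$ and $k=\dim_\C\F$. Then $\chi=\Omega^k$ is a characteristic form. Let $\Omega_Q$ be the positive form induced by $\Omega$ on $Q\cong T\F^\perp$. For a basic $(2n-2)$-form~$\alpha$ we have
\[
 (k+1)\int_MP\Omega_Q\wedge\alpha\wedge\chi=(k+1)\int_M\Omega_Q\wedge\alpha\wedge\chi=\int_M\alpha\wedge\Omega^{k+1}.
\]
This vanishes for exact~$\alpha$. By Stokes' formula and nondegeneracy of the pairing, the positive basic form $P\Omega_Q$ is closed.
\end{proof}

\section{Fujiki foliations with torus action}\label{sectorus}

Suppose that a compact torus $G$ acts holomorphically on $M$ and preserves~$\F$. An element of its Lie algebra induces a holonomy invariant holomorphic vector field $Z$ on~$V$. The theorem below is due to Carrell and Lieberman~\cite{CL} for K\"ahler manifolds. Transversely K\"ahler versions were proved by Goertsches, Nozawa and T\"oben~\cite{GNT} and by Lin and Yang~\cite{LY}. We cannot simply apply them to a K\"ahler model, because blowing up may increase the dimension of the zero set. Instead we use the model only to make the spectral sequence of~\cite{CL} degenerate, and then localise on $M$ itself as in~\cite{Li}.

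\begin{thm}\label{vanishing}
Let $\F$ be a Fujiki foliation, and suppose that the zero set of $Z$ in $V$ is nonempty of complex dimension~$d$. Then
\[
 H^{p,q}_\F(M)=0\quad\text{for }|p-q|>d.
\]
\end{thm}
\begin{proof}
The operator $D=\bar\partial+\iota_Z$ on basic forms has square zero. Filtering by $p$ gives a spectral sequence with $E_1=H^{*,*}_\F(M)$, in which $d_j$ has bidegree $(-j,1-j)$. We first show that it degenerates.

By averaging over $G$, choose an invariant basic K\"ahler current. The ideal used in Theorem~\ref{model} is then $G$-invariant, and so are the centres of its canonical principalisation. Hence $Z$ lifts to a field $\wt Z$ on the K\"ahler model $(\wt M,\wt\F,\wt\omega)$. The lift has a zero, because at each blow-up it is tangent to the fibre over a zero, and this fibre is a projective space.

Let $\phi$ be a basic holomorphic $1$-form on~$\wt M$. The holomorphic function $\iota_{\wt Z}\phi$ is constant, and so is zero. Contracting $\phi\wedge\wt\omega^n=0$ gives $\phi\wedge\iota_{\wt Z}\wt\omega\wedge\wt\omega^{n-1}=0$. By the hard Lefschetz theorem and Serre duality for basic cohomology~\cite{EK}, we conclude that $\iota_{\wt Z}\wt\omega=\bar\partial\psi$ for a basic function~$\psi$. Thus $\wt\omega-\psi$ is $D$-closed, and the differentials commute with multiplication by~$[\wt\omega]$.

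Now we use Deligne's Lefschetz argument. Suppose that $E_j=E_1$ on~$\wt M$, and let $x$ be a primitive class of degree $k\le n$. Then $[\wt\omega]^{n-k+1}d_jx=0$ and $d_jx$ has degree less than~$k$, so $d_jx=0$. By the Lefschetz decomposition, $d_j=0$. The pull-back to $\wt M$ is injective on basic Dolbeault cohomology~\cite[Lemma~3.2]{KP}, so the spectral sequence of $M$ degenerates as well.

Let $|p-q|>d$, and take classes in $H^{p,q}_\F(M)$ and $H^{n-p,n-q}_\F(M)$. By degeneration, they are represented by the leading terms of $D$-closed forms
\[
 \alpha=\alpha^{p,q}+\alpha^{p-1,q-1}+\cdots,\qquad \alpha'=\alpha'^{\,n-p,n-q}+\alpha'^{\,n-p-1,n-q-1}+\cdots.
\]
Choose a $G$-invariant basic Hermitian metric, and let $\xi=\langle\,\cdot\,,Z\rangle$. This is a basic $(1,0)$-form with $D\xi=|Z|^2+\bar\partial\xi$. The top component of a $D$-exact basic form is $d$-exact. Hence the Serre pairing of the two classes equals
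\begin{equation}\label{localise}
 \int_M\alpha\wedge\alpha'\wedge e^{-s|Z|^2-s\bar\partial\xi}\wedge\chi
\end{equation}
for every $s\ge0$. We let $s\to\infty$. Away from the zeros of $Z$, the integrand decays exponentially.

Since the real part of $Z$ is Killing, its zero set is a complex submanifold. Write it locally as $\{w=0\}$ in transverse coordinates $(z',w)$. The linearisation of $Z$ maps the normal space isomorphically onto the orthogonal complement of this submanifold. So $|Z|\ge c|w|$, the $dw$-coefficients of $\xi$ are $O(|w|)$, and its $dz'$-coefficients are $O(|w|^2)$.

Substitute $w=w'/\sqrt s$. The coefficients of $s\bar\partial\xi$ become $O(1+|w'|^2)$, and $e^{-s|Z|^2}\le e^{-c^2|w'|^2}$. Every component of $\alpha$ has one of its two degrees greater than~$d$, so $\alpha$ pulls back to zero on $\{w=0\}$. Therefore the coefficients of $\alpha\wedge\alpha'$ become $O\bigl(s^{-1/2}(1+|w'|)\bigr)$. Using a partition of unity, we see that~\eqref{localise} is $O(s^{-1/2})$, and hence zero. By Serre duality, $H^{p,q}_\F(M)=0$.
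\end{proof}

\begin{rmk}
The canonical foliation of $\zk$ has a transversal $\C^n$ for each maximal cone of the fan. A generic element of the Lie algebra of the torus acts on each of them diagonally with nonzero weights. So $d=0$, and Theorem~\ref{vanishing} gives the vanishing of $H^{p,q}_\F(\zk)$ for $p\ne q$ found in~\cite{KP}.
\end{rmk}

\end{document}
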